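\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\EE{{\mathcal{E}}}
\def\FF{{\mathcal{F}}}
\def\HH{{\mathcal{H}}}
\def\bK{{\mathbf{K}}}
\def\bE{{\mathbf{E}}}
\def\e{{\mathrm{e}}}

\begin{document}

\title[A short proof of a criticality criterion]{A short proof of the criticality criterion for Schr\"odinger forms with non-local perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li proved that a Schr\"odinger form with a non-local perturbation is subcritical, critical or supercritical according as a certain bottom of the spectrum is positive, zero or negative. We give a short proof, under weaker hypotheses, which uses no gauge theorem, no strong Feller property and no compact embedding. The main point is that a minimizing sequence may be taken non-negative, and Markov's inequality then keeps its weak limit away from zero.
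\end{abstract}

\maketitle

\section{Introduction}\label{SEC1}

Takeda \cite{T14-2} classified Schr\"odinger forms by asking whether a positive superharmonic function exists and, if so, whether the Dirichlet form obtained from it by an $h$-transform is transient or recurrent. For Green-tight potentials he showed that a single number, the bottom of the spectrum of a time-changed operator, decides both questions. Li \cite[Theorem~4.1]{L17} carried this criterion over to perturbations which also act on the jumps of the process. The aim of this paper is to give a short proof of Li's theorem.

Throughout, $E$ is a locally compact separable metric space, $m$ is a Radon measure with full support, and $(\EE,\FF)$ is a regular Dirichlet form on $L^2(E,m)$. Its Hunt process $X$ has semigroup $(P_t)$, lifetime $\zeta$ and L\'evy system $(N,H)$, and $\mu_H$ is the Revuz measure of $H$. The jumping measure is the symmetric measure $J(dxdy)=\frac12N(x,dy)\mu_H(dx)$. We make two assumptions:
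\begin{description}
\item[(I)] $X$ is irreducible and transient;
\item[(AC)] $P_t(x,\cdot)\ll m$ for all $t>0$ and $x\in E$.
\end{description}
In \cite{L17} the place of \textbf{(AC)} is taken by the strong Feller property \textbf{(SF)}, which implies it. Our terminology is that of \cite{CF12,FOT11}. Functions vanish at the cemetery, and members of $\FF$ and of the extended Dirichlet space $\FF_\e$ are taken Borel and quasi-continuous.

Let $\mu=\mu^+-\mu^-$ be a signed smooth measure, and let $F=F^+-F^-$ be a bounded symmetric Borel function on $E\times E$ vanishing on the diagonal. With $A^\nu$ denoting the continuous additive functional of a smooth measure $\nu$, put
\[
A^\pm_t:=A^{\mu^\pm}_t+\sum_{0<s\leq t}F^\pm(X_{s-},X_s),\qquad A:=A^+-A^-,
\]
and define the Feynman--Kac semigroup
\[
P^{-A}_tf(x):=\bE_x\big[\e^{A_t}f(X_t)\big].
\]
Its quadratic form $(\EE^{-A},\FF^{-A})$ on $L^2(E,m)$ is the \emph{Schr\"odinger form}. Let $\HH^+$ be the set of quasi-continuous functions $h$ such that $0<h<\infty$ q.e.\ and $P^{-A}_th\leq h$ for all $t>0$. For $h\in\HH^+$ the semigroup $f\mapsto h^{-1}P^{-A}_t(hf)$ is symmetric and Markovian on $L^2(E,h^2m)$, with Dirichlet form
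\[
\FF^{-A,h}:=\{v: vh\in\FF^{-A}\},\qquad \EE^{-A,h}(v,v):=\EE^{-A}(vh,vh).
\]

\begin{definition}[\cite{T14-2,L17}]\label{DEF11}
We call $(\EE^{-A},\FF^{-A})$
\begin{itemize}
\item[(1)] \emph{subcritical} when some $h\in\HH^+$ makes $\EE^{-A,h}$ transient;
\item[(2)] \emph{critical} when some $h\in\HH^+$ makes $\EE^{-A,h}$ recurrent;
\item[(3)] \emph{supercritical} when $\HH^+$ is empty.
\end{itemize}
\end{definition}

To state the criterion, let
\[
G^+:=\e^{F^+}-1,\qquad G^-:=1-\e^{-F^-},\qquad \rho^\pm:=\mu^\pm+NG^\pm\cdot\mu_H,
\]
where $NG^\pm(x):=\int G^\pm(x,y)N(x,dy)$. Note that $G^+=(\e^{F^+}-1)\e^{-F^-}$, because $F^+F^-=0$, and that $G^\pm$ lies between two positive multiples of $F^\pm$. With $\inf\emptyset=\infty$, set
\begin{equation}\label{EQLAM}
\lambda=\lambda(\mu+F):=\inf\Big\{\EE^{-A}(u,u): u\in\FF^{-A},\ \int_Eu^2d\rho^+=1\Big\}.
\end{equation}
Under a Kato condition on $\rho^-$ and a tightness condition on $\rho^+$, the three cases of Definition~\ref{DEF11} are the cases $\lambda>0$, $\lambda=0$ and $\lambda<0$ (Theorem~\ref{THM}).

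The proof in \cite{L17} treats $\lambda>0$ through the characterization of gaugeability in \cite{KK17}. For $\lambda=0$ it builds an auxiliary process, proves that this process is strong Feller, bounds its Green function by means of the conditional gauge theorem \cite{C02}, and then appeals to the ground state theory of \cite{T14,T14-2}. Kim and Kuwae \cite{KK21} later studied the classification for generalized Feynman--Kac perturbations. Takeda and Uemura \cite{TU23}, for $F=0$, and Schmidt \cite{S21}, for general positivity preserving forms, developed an analytic criticality theory. That theory does not by itself decide the case $\lambda=0$. For this, as explained in \cite[\S1]{TU23}, one invokes the compactness of the embedding of the extended Dirichlet space into $L^2$ of a Green-tight measure \cite{T19,KM20}.

We replace the gauge theorems, the auxiliary process and the compactness theorem by Lemma~\ref{LMKEY}, which is Markov's inequality applied to the definition of tightness. It shows that a minimizing sequence for \eqref{EQLAM} keeps some $L^1$-mass on a fixed set. On non-negative functions this mass is a \emph{linear} functional, so it survives in a weak limit. The argument works even when the embedding is not compact (Remark~\ref{RMEX}).

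Several ideas are borrowed. The use of positivity and uniform integrability in place of compactness goes back to Gross \cite{G72}, and Lemma~\ref{LMKEY} has the shape of Wang's super Poincar\'e inequality \cite{W00}. The description of criticality by null sequences is that of Pinchover and Tintarev \cite{PT06}. The Green potential in \S\ref{SECSUB} and the spectral estimate in \S\ref{SECCRI} are used as in \cite[\S2]{TU23}; see also \cite{S21}. Beyond textbook material and the basic properties of killing and of the Kato classes, we quote two results: the Stollmann--Voigt inequality \eqref{EQSV} and the Feynman--Kac formula \eqref{EQFK}. No result of \cite{L17} is used.

\section{Classes of smooth measures}\label{SEC2}

Let $Y$ be a transient $m$-symmetric Hunt process satisfying \textbf{(AC)}, with regular Dirichlet form $(\EE^Y,\FF^Y)$ and L\'evy system $(N^Y,H^Y)$. For a positive smooth measure $\nu$ and $\alpha\geq0$, write $R^Y_\alpha\nu(x):=\bE^Y_x\int_0^\infty\e^{-\alpha t}dA^\nu_t$. The Stollmann--Voigt inequality (\cite{SV96}; see also \cite[Proposition~4.2]{CS03}) states that
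\begin{equation}\label{EQSV}
\int_Eu^2d\nu\leq\|R^Y_\alpha\nu\|_\infty\,\EE^Y_\alpha(u,u),\qquad u\in\FF^Y.
\end{equation}

The following classes are those of Chen \cite{C02}. The measure $\nu$ is in the Kato class $\bK(Y)$ if $\sup_x\bE^Y_xA^\nu_t\to0$ as $t\downarrow0$. In that case $R^Y_1\nu$ is bounded. For a Borel set $K$ with $\nu(K)<\infty$ and for $\delta>0$, put
\[
\beta(K,\delta):=\sup\big\{\|R^Y_0(1_{K^c\cup B}\,\nu)\|_\infty: B\subset K\text{ Borel},\ \nu(B)<\delta\big\}.
\]
Then $\nu\in\bK_1(Y)$ means that $\inf_{K,\delta}\beta(K,\delta)<1$, and $\nu\in\bK_\infty(Y)$ means that this infimum is $0$. A bounded function $\Phi$ on $E\times E$, vanishing on the diagonal, is in $\mathbf{J}_\infty(Y)$ if $N^Y|\Phi|\cdot\mu_{H^Y}\in\bK_\infty(Y)$. The hypotheses of \cite{L17} also involve the class $\mathbf{A}_\infty(Y)$ of \cite[Definition~3.4]{C02}, of which we need only (2) below.
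\begin{itemize}
\item[(1)] $\bK_\infty(Y)\subset\bK(Y)\cap\bK_1(Y)$; see \cite[Proposition~2.3]{C02}.
\item[(2)] $\mathbf{A}_\infty(Y)\subset\mathbf{J}_\infty(Y)$; see \cite[\S3.2]{C02}.
\item[(3)] The positive measures in $\bK_\infty(Y)$ are stable under sums, and under multiplication by densities bounded away from $0$ and $\infty$.
\end{itemize}
The second half of (3) is immediate. For the first, given pairs $(K_i,\delta_i)$ for $\nu_i$, $i=1,2$, choose $K$ with $(\nu_1+\nu_2)(K)<\infty$ and $\nu_i(K_i\setminus K)<\delta_i/2$, and take $\delta=(\delta_1\wedge\delta_2)/2$.

Tightness enters our proof only through the next lemma.

\begin{lemma}\label{LMKEY}
If $\nu\in\bK_1(Y)$, there are a Borel set $K$ with $\nu(K)<\infty$ and constants $\beta<1$, $\delta>0$ such that
\[
\int_Eu^2d\nu\leq\beta\,\EE^Y(u,u)+\frac1\delta\Big(\int_K|u|\,d\nu\Big)^2,\qquad u\in\FF^Y.
\]
\end{lemma}

\begin{proof}
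Choose $K$ and $\delta$ with $\beta:=\beta(K,\delta)<1$. We may suppose that $a:=\int_K|u|\,d\nu$ is finite. By Markov's inequality, the set $B:=\{x\in K:|u(x)|>a/\delta\}$ has $\nu(B)<\delta$. Hence $\int_{K^c\cup B}u^2d\nu\leq\beta\,\EE^Y(u,u)$ by \eqref{EQSV}, while $\int_{K\setminus B}u^2d\nu\leq(a/\delta)\,a$.
\end{proof}

\section{The Schr\"odinger form and its $h$-transforms}\label{SEC3}

We first recall the Feynman--Kac formula for Kato class perturbations (\cite{Y97}, \cite[\S4]{CS03}). Let $Y$ be as in \S\ref{SEC2}, let $\nu$ be a signed smooth measure, and let $\Phi$ be bounded, symmetric and zero on the diagonal. Suppose that $|\nu|$ and $N^Y|\Phi|\cdot\mu_{H^Y}$ are in $\bK(Y)$. Then the semigroup of $Y$ weighted by $\exp(A^\nu_t+\sum_{s\leq t}\Phi(Y_{s-},Y_s))$ is symmetric and strongly continuous on $L^2(E,m)$. Its closed, lower bounded form has domain $\FF^Y$ and is given by
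\begin{equation}\label{EQFK}
\EE^Y(u,u)-\int_Eu^2d\nu-\iint u(x)u(y)\big(\e^{\Phi(x,y)}-1\big)N^Y(x,dy)\mu_{H^Y}(dx).
\end{equation}

Let $X^{A^-}$ be the subprocess of $X$ killed by $\e^{-A^-}$, and let $\EE^{A^-}$ be its Dirichlet form. This subprocess inherits transience and \textbf{(AC)}. It has L\'evy system $(\e^{-F^-}N,H)$, Revuz measures of continuous additive functionals are unchanged, and weighting it by $\e^{A^+_t}$ gives $P^{-A}_t$ (see \cite[\S62]{S88} and \cite{Y96,Y98}). From now on we assume
\begin{equation}\label{EQHYP}
\rho^-\in\bK(X),\qquad\rho^+\in\bK(X^{A^-})\cap\bK_1(X^{A^-}),
\end{equation}
and we abbreviate $Q(u):=\EE^{-A}(u,u)$.

\begin{lemma}\label{LMFORM}
The semigroup $(P^{-A}_t)$ is symmetric and strongly continuous on $L^2(E,m)$, and $\FF^{-A}=\FF\subset L^2(E,\rho^+)$. For $u\in\FF$ we have $Q(|u|)\leq Q(u)$ and
\begin{equation}\label{EQCOMP}
\e^{-\|F\|_\infty}\EE(u,u)\leq\EE^{A^-}(u,u)\leq Q(u)+\int_Eu^2d\rho^+.
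\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{EQFK} to $X$ and $(-\mu^-,-F^-)$. By the symmetry of $J$, we find that $\EE^{A^-}$ has domain $\FF$ and
\[
\EE^{A^-}(u,u)=\EE(u,u)-\int(u(x)-u(y))^2G^-(x,y)J(dxdy)+\int_Eu^2d\rho^-.
\]
Since $\int(u(x)-u(y))^2J(dxdy)\leq\EE(u,u)$ and $G^-\leq1-\e^{-\|F\|_\infty}$, the first inequality in \eqref{EQCOMP} follows. Together with \eqref{EQSV} for $\rho^-$, it shows that $\EE^{A^-}_1$ and $\EE_1$ are comparable. Thus $\EE^{A^-}$ is regular and has the same quasi-notions as $\EE$, and \eqref{EQSV} for $\rho^+$ gives $\FF\subset L^2(E,\rho^+)$.

Next apply \eqref{EQFK} to $X^{A^-}$ and $(\mu^+,F^+)$. This gives the assertions on the semigroup and the domain, and
\[
Q(u)=\EE^{A^-}(u,u)+\int(u(x)-u(y))^2G^+(x,y)J(dxdy)-\int_Eu^2d\rho^+,
\]
whence the second inequality. Finally, $Q(u)=\lim_{t\downarrow0}t^{-1}(u-P^{-A}_tu,u)_m$ and $|P^{-A}_tu|\leq P^{-A}_t|u|$, so $Q(|u|)\leq Q(u)$.
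\end{proof}

By \eqref{EQCOMP}, $Q(u)\geq0$ whenever $\int u^2d\rho^+=0$. Therefore
\begin{equation}\label{EQPOS}
\lambda\geq0\iff Q\geq0\text{ on }\FF.
\end{equation}

Transience and recurrence of an $h$-transform can be read off from $Q$.

\begin{proposition}\label{PROH}
Let $h\in\HH^+$. Then $Q\geq0$, and the following hold.
\begin{itemize}
\item[(1)] $\EE^{-A,h}$ is transient if and only if there is a function $g>0$ with
\begin{equation}\label{EQTR}
\int_E|u|\,g\,dm\leq Q(u)^{1/2},\qquad u\in\FF.
\end{equation}
\item[(2)] $\EE^{-A,h}$ is recurrent if and only if there are $v_n\in\FF$ with $v_n\to h$ $m$-a.e.\ and $Q(v_n)\to0$.
\end{itemize}
In particular, the three cases of Definition~\ref{DEF11} are mutually exclusive.
\end{proposition}

\begin{proof}
Integrating $2u(x)u(y)\leq u(x)^2h(y)/h(x)+u(y)^2h(x)/h(y)$ against the symmetric measure $m(dx)P^{-A}_t(x,dy)$ gives $(P^{-A}_tu,u)_m\leq(u,u)_m$. Hence $Q\geq0$.

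A Dirichlet form $\mathcal{D}$ on a $\sigma$-finite measure space with measure $m'$ is transient if and only if $\int|v|g'dm'\leq\mathcal{D}(v,v)^{1/2}$ on its domain for some $g'>0$. By decreasing $g'$ one can make it bounded and integrable. The form is recurrent if and only if $\mathcal{D}(w_n,w_n)\to0$ for some $w_n$ in its domain tending to $1$ a.e. See \cite[Theorems~1.5.1 and~1.6.3]{FOT11}. The substitution $u=vh$ turns these two criteria into (1) and (2).

If \eqref{EQTR} held together with the condition in (2) for some $h\in\HH^+$, Fatou's lemma would give $\int hg\,dm=0$, which is absurd.
\end{proof}

\section{Construction of superharmonic functions}\label{SEC4}

\begin{theorem}\label{THM}
Assume \textbf{\textup{(I)}}, \textbf{\textup{(AC)}} and \eqref{EQHYP}. Then $(\EE^{-A},\FF^{-A})$ is
\begin{itemize}
\item[(1)] subcritical if and only if $\lambda(\mu+F)>0$;
\item[(2)] critical if and only if $\lambda(\mu+F)=0$;
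\item[(3)] supercritical if and only if $\lambda(\mu+F)<0$.
\end{itemize}
In particular, this holds under the hypotheses of \cite[Theorem~4.1]{L17}, namely \textbf{\textup{(I)}}, \textbf{\textup{(SF)}}, $\rho^-\in\bK(X)$, $\mu^+\in\bK_\infty(X^{A^-})$ and $F^+\in\mathbf{A}_\infty(X^{A^-})$.
\end{theorem}

For the last assertion, facts (2) and (3) of \S\ref{SEC2} show that those hypotheses give $\rho^+\in\bK_\infty(X^{A^-})$, and fact (1) then gives \eqref{EQHYP}.

Since the three cases exclude one another, it suffices to prove the three ``if'' statements. If $\lambda<0$, then $\HH^+=\emptyset$ by \eqref{EQPOS} and Proposition~\ref{PROH}. The other two statements are Propositions~\ref{PROSUB} and~\ref{PROCRI}.

Both use the following standard consequence of transience. The space $(\FF_\e,\EE)$ is a Hilbert space in which every convergent sequence has a q.e.\ convergent subsequence with the same limit (\cite[\S\S1.5, 2.1]{FOT11}, \cite[\S2.3]{CF12}). So weak compactness and Mazur's lemma give:
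\begin{description}
\item[(M)] if $u_n\in\FF$ and $\sup_n\EE(u_n,u_n)<\infty$, then there are $h\in\FF_\e$ and convex combinations $v_n$ of $\{u_k:k\geq n\}$ such that $v_n\to h$ q.e.
\end{description}
We also need to pass from a.e.\ inequalities to pointwise ones.

\begin{lemma}\label{LMVER}
Let $h\in\FF_\e$ be non-negative and not $m$-a.e.\ zero. If $P^{-A}_th\leq h$ $m$-a.e.\ for each $t>0$, then a version of $h$ belongs to $\HH^+$.
\end{lemma}

\begin{proof}
As $h$ is quasi-continuous, there is a Borel set $Z$ of zero capacity such that, for $x\notin Z$, we have $h(x)<\infty$ and $\e^{A_s}h(X_s)\to h(x)$ $\mathbf{P}_x$-a.s.\ as $s\downarrow0$ \cite[Theorem~4.2.2]{FOT11}. Fix $x\notin Z$, $a>h(x)$ and $0<s<t$, and let $\Gamma_s:=\{\e^{A_s}h(X_s)<a\}$. By the Markov property and \textbf{(AC)},
\[
\bE_x\big[\e^{A_t}h(X_t);\Gamma_s\big]=\bE_x\big[\e^{A_s}P^{-A}_{t-s}h(X_s);\Gamma_s\big]\leq\bE_x\big[\e^{A_s}h(X_s);\Gamma_s\big]\leq a.
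\]
Letting $s\downarrow0$ with Fatou's lemma, and then $a\downarrow h(x)$, we get $P^{-A}_th(x)\leq h(x)$. Redefine $h:=\infty$ on $Z$. By \textbf{(AC)} this does not change $P^{-A}_th$, so now $P^{-A}_th\leq h$ everywhere.

On $D:=\{h=0\}$ we have $P^{-A}_th=0$, and therefore $P_t1_{D^c}=0$, since $\e^{A_t}>0$. By symmetry $D$ is an invariant set, so $m(D)=0$ by irreducibility. Then \textbf{(AC)} gives $P_t1=P_t1_{D^c}=0$ on $D$ for all $t>0$. As $\mathbf{P}_x(\zeta>0)=1$, the set $D$ is empty.
\end{proof}

\subsection{Subcriticality}\label{SECSUB}

\begin{proposition}\label{PROSUB}
If $\lambda>0$, then $(\EE^{-A},\FF^{-A})$ is subcritical.
\end{proposition}

\begin{proof}
By \eqref{EQLAM} and \eqref{EQCOMP},
\[
\e^{-\|F\|_\infty}\EE(u,u)\leq(1+\lambda^{-1})\,Q(u),\qquad u\in\FF.
\]
Since $\EE$ is transient, \eqref{EQTR} holds for some bounded integrable Borel function $g>0$. By Proposition~\ref{PROH}, it remains to show that $\HH^+\neq\emptyset$.

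The resolvents $u_n:=\int_0^\infty\e^{-t/n}P^{-A}_tg\,dt$ belong to $\FF$ and satisfy
\[
Q(u_n)\leq Q(u_n)+\tfrac1n(u_n,u_n)_m=(g,u_n)_m\leq Q(u_n)^{1/2}.
\]
So $Q(u_n)\leq1$, and $\EE(u_n,u_n)$ is bounded. The $u_n$ increase to $h:=\int_0^\infty P^{-A}_tg\,dt$, and \textbf{(M)} shows that $h$ is a.e.\ equal to a member of $\FF_\e$. Clearly $h>0$ a.e.\ and $P^{-A}_th=\int_t^\infty P^{-A}_sg\,ds\leq h$, so Lemma~\ref{LMVER} applies.
\end{proof}

\subsection{Criticality}\label{SECCRI}

\begin{proposition}\label{PROCRI}
If $\lambda=0$, then $(\EE^{-A},\FF^{-A})$ is critical.
\end{proposition}

\begin{proof}
Choose $u_n\in\FF$ with $\int u_n^2d\rho^+=1$ and $Q(u_n)\to0$. Since $0\leq Q(|u_n|)\leq Q(u_n)$, we may take $u_n\geq0$. By \eqref{EQCOMP}, $\EE^{A^-}(u_n,u_n)\leq1+Q(u_n)$ and $\EE(u_n,u_n)$ is bounded. Lemma~\ref{LMKEY}, applied to $X^{A^-}$ and $\rho^+$, now gives
\[
1\leq\beta\big(1+Q(u_n)\big)+\frac1\delta\Big(\int_Ku_n\,d\rho^+\Big)^2.
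\]
Hence $\liminf_n\int_Ku_n\,d\rho^+\geq\eta:=\sqrt{\delta(1-\beta)}>0$.

Take $v_n\geq0$ and $h\geq 0$ from \textbf{(M)}. Being a non-negative quadratic form, $Q$ is convex, so
\[
Q(v_n)\to0,\qquad\int_Ev_n^2d\rho^+\leq1,\qquad\liminf_{n\to\infty}\int_Kv_n\,d\rho^+\geq\eta.
\]
The measure $\rho^+$ is finite on $K$ and does not charge sets of zero capacity. Thus the $v_n$ are uniformly integrable on $K$ and converge to $h$ $\rho^+$-a.e., which gives $\int_Kh\,d\rho^+\geq\eta$. A quasi-continuous function that vanishes $m$-a.e.\ vanishes q.e., so $h$ is not $m$-a.e.\ zero.

Fix $t>0$. The spectral theorem and the inequality $(1-\e^{-t\xi})^2\leq t\xi$, $\xi\geq0$, yield
\[
\|v_n-P^{-A}_tv_n\|^2_{L^2(m)}\leq t\,Q(v_n)\longrightarrow0.
\]
So $P^{-A}_tv_n\to h$ $m$-a.e.\ along a subsequence, and Fatou's lemma gives $P^{-A}_th\leq h$ $m$-a.e. By Lemma~\ref{LMVER} we may take $h\in\HH^+$. Since $v_n\to h$ $m$-a.e.\ and $Q(v_n)\to0$, Proposition~\ref{PROH} shows that $\EE^{-A,h}$ is recurrent.
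\end{proof}

This completes the proof of Theorem~\ref{THM}.

\begin{remark}\label{RMEX}
Condition \eqref{EQHYP} does not force a compact embedding. Let $X$ be Brownian motion on $\mathbb{R}^3$ and $F=0$. Take a non-zero continuous function $W\geq0$ with compact support and a unit vector $z$, and put $V:=\sum_{j\geq1}W(\cdot-2^jz)$. The Green potential of $W$ is $O((1+|x|)^{-1})$, so that of $V$ is bounded. After multiplying $W$ by a small constant, we may assume that the bound is less than $1$. Then $\mu:=(V+sW)\,dx$ satisfies \eqref{EQHYP} for every $s\geq0$, with $K=\operatorname{supp}W$. The translates of a test function show that the embedding of $\FF_\e$ into $L^2(\mu)$ is not compact. The quantity $(1+\lambda)^{-1}=\sup_{u\neq0}\int u^2d\mu/\EE(u,u)$ is continuous in $s$, is less than $1$ at $s=0$, and tends to infinity with $s$. So all three cases of Theorem~\ref{THM} occur in this family.
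\end{remark}

\begin{thebibliography}{99}

\bibitem{C02} Z.-Q. Chen, \emph{Gaugeability and conditional gaugeability}, Trans. Amer. Math. Soc. \textbf{354} (2002), 4639--4679.

\bibitem{CF12} Z.-Q. Chen and M. Fukushima, \emph{Symmetric Markov processes, time change, and boundary theory}, Princeton University Press, 2012.

\bibitem{CS03} Z.-Q. Chen and R. Song, \emph{Conditional gauge theorem for non-local Feynman--Kac transforms}, Probab. Theory Related Fields \textbf{125} (2003), 45--72.

\bibitem{FOT11} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem{G72} L. Gross, \emph{Existence and uniqueness of physical ground states}, J. Funct. Anal. \textbf{10} (1972), 52--109.

\bibitem{KK17} D. Kim and K. Kuwae, \emph{Analytic characterizations of gaugeability for generalized Feynman--Kac functionals}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4545--4596.

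\bibitem{KK21} D. Kim and K. Kuwae, \emph{Generalized Schr\"odinger forms with applications to maximum principles}, Osaka J. Math. \textbf{58} (2021), 731--753.

\bibitem{KM20} K. Kuwae and T. Mori, \emph{$L^p$-Green-tight measures of $L^p$-Kato class for symmetric Markov processes}, arXiv:2011.00762.

\bibitem{L17} L. Li, \emph{Criticality and subcriticality of generalized Schr\"odinger forms with non-local perturbations}, Proc. Amer. Math. Soc. \textbf{145} (2017); arXiv:1603.07038.

\bibitem{PT06} Y. Pinchover and K. Tintarev, \emph{A ground state alternative for singular Schr\"odinger operators}, J. Funct. Anal. \textbf{230} (2006), 65--77.

\bibitem{S21} M. Schmidt, \emph{(Weak) Hardy and Poincar\'e inequalities and criticality theory}, arXiv:2108.11681.

\bibitem{S88} M. Sharpe, \emph{General theory of Markov processes}, Academic Press, 1988.

\bibitem{SV96} P. Stollmann and J. Voigt, \emph{Perturbation of Dirichlet forms by measures}, Potential Anal. \textbf{5} (1996), 109--138.

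\bibitem{T14} M. Takeda, \emph{A variational formula for Dirichlet forms and existence of ground states}, J. Funct. Anal. \textbf{266} (2014), 660--675.

\bibitem{T14-2} M. Takeda, \emph{Criticality and subcriticality of generalized Schr\"odinger forms}, Illinois J. Math. \textbf{58} (2014), 251--277.

\bibitem{T19} M. Takeda, \emph{Compactness of symmetric Markov semigroups and boundedness of eigenfunctions}, Trans. Amer. Math. Soc. \textbf{372} (2019), 3905--3920.

\bibitem{TU23} M. Takeda and T. Uemura, \emph{Criticality of Schr\"odinger forms and recurrence of Dirichlet forms}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2102.06869.

\bibitem{W00} F.-Y. Wang, \emph{Functional inequalities for empty essential spectrum}, J. Funct. Anal. \textbf{170} (2000), 219--245.

\bibitem{Y96} J. Ying, \emph{Bivariate Revuz measures and the Feynman--Kac formula}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{32} (1996), 251--287.

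\bibitem{Y97} J. Ying, \emph{Dirichlet forms perturbated by additive functionals of extended Kato class}, Osaka J. Math. \textbf{34} (1997), 933--952.

\bibitem{Y98} J. Ying, \emph{Revuz measures and related formulas on energy functional and capacity}, Potential Anal. \textbf{8} (1998), 1--19.

\end{thebibliography}

\end{document}
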